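\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rmk}{\medskip\noindent{\bf Remark:}\ }

\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ass}{\mathrm{ass}}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\vep}{\varepsilon}
\newcommand{\sg}{\mathsf g}
\newcommand{\scc}{\mathsf c}

\begin{document}

\title[Closed form and convergence of the BCH recursion]
{The Baker--Campbell--Hausdorff recursion: closed form and sharp radii of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard, Guo and Manchon showed that every filtration preserving linear map $P$ on a complete filtered algebra yields a factorization $\exp(a)=\exp(P\chi(a))\exp((\id-P)\chi(a))$, where $\chi$ is a recursively defined formal series. We give a cancellation-free closed form of $\chi$ for arbitrary $P$, which answers two questions of Barron, Huang and Lepowsky. We determine the largest ball on which $\chi$ converges for all $P$ of a given norm, both in Banach algebras and in Banach--Lie algebras. For a conditional expectation on an algebra of Hilbert space operators the sharp radius is $\pi/2$, and the factorization extends to all strictly accretive operators. As a consequence, the series of the generalized polar decomposition attached to an involution $\sigma$ converge whenever $\|a\|+\|\sigma a\|<\pi$, and $\pi$ is optimal.
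\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

Factorizations of an exponential along an additive splitting of its argument occur in renormalization, in conformal field theory and in geometric numerical integration. Ebrahimi-Fard, Guo and Manchon derived them from a single statement \cite[Proposition~1, Theorem~3]{EGM}. Let $A$ be a complete filtered associative or Lie algebra, let $P$ be a filtration preserving linear map on $A$, and put $\tilde P:=\id_A-P$. Then for each $a\in A_1$ there is a unique $\chi(a)\in A_1$ with
\begin{equation}\label{eq:fact}
 \exp(a)=\exp\big(P\chi(a)\big)\exp\big(\tilde P\chi(a)\big).
\end{equation}
The map $\chi$ is called the $BCH$-recursion. It is defined by an iteration, and it is only a formal series. The purpose of this paper is to remove both limitations.

The question of a closed form goes back to Barron, Huang and Lepowsky \cite[Problems 3.2 and 3.7]{BHL}, and it is restated in \cite[Problem 19]{EGM}. The latter paper answers it when $P$ is an idempotent algebra morphism and when $P$ comes from an involution. For Rota--Baxter operators, Ebrahimi-Fard, Manchon and Patras found explicit formulae for the two factors \cite{EMP}. In that case $\chi$ is the post-Lie Magnus expansion \cite{AEM}, whose coefficients were described by Mencattini and Quesney \cite{MQ}. Theorem~\ref{thm:closed} below needs no hypothesis on $P$ and allows any number of factors. Its proof is short. It combines Goldberg's formula \cite{Gol} with an expansion over trees, of the kind familiar from formal inversion \cite{BCW}, and the point is that every monomial is produced exactly once.

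Sharp convergence results are known for the Baker--Campbell--Hausdorff and Magnus series themselves. They are due to Moan and Niesen \cite{MN} and Casas \cite{Cas} for Hilbert space operators, and to Lakos \cite{Lak1} for Banach algebras. For $\chi$, the closest earlier work is Zanna's sufficient condition in the case of an involution \cite{Zan}. We prove three results.
\begin{itemize}
\item For arbitrary $P$ with $\|P\|\le p$, the series $\chi(a)$ converges on the closed ball $\|a\|\le\rho(p)$, where $\rho(p)$ is determined by one scalar inequality. A single operator of rank one shows that no larger ball will do (Theorem~\ref{thm:radius}).
\item For Rota--Baxter operators such as the standard projection of a noncommutative Wiener algebra, Spitzer's identity holds in the full classical range $\|b\|<1$ (Theorem~\ref{thm:RB}).
\item If $P$ or $\tilde P$ is a conditional expectation on an operator algebra, the sharp radius is $\pi/2$ (Theorem~\ref{thm:expect}). This gives the optimal convergence condition, in the operator norm, for the generalized polar decomposition (Theorem~\ref{thm:polar}).
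\end{itemize}

The paper is organized as follows. Section~\ref{sect:setup} contains the general results: the closed form in subsection~\ref{subsect:closed}, the exact radius in subsection~\ref{subsect:radius}, and the Rota--Baxter case in subsection~\ref{subsect:RB}. Section~\ref{sect:BHL} applies the closed form to the problems of Barron, Huang and Lepowsky. Section~\ref{sect:expect} treats conditional expectations, and Section~\ref{sect:polar} deals with the polar decomposition.

\section{The general setting}
\label{sect:setup}

The base field has characteristic zero, and it is $\mathbb R$ or $\mathbb C$ whenever norms appear. We write
$$
 Z(x_1,\dots,x_n):=\log(e^{x_1}\cdots e^{x_n})
$$
for the Hausdorff series, which is a Lie series \cite{Reu}. In a complete filtered Lie algebra, an identity between products of exponentials means the equality of their Hausdorff series.

For any associative or Lie algebra $A$ and any linear map $P$ on $A$, we may apply (\ref{eq:fact}) in $A[[t]]$. This defines homogeneous components $\chi_n$ by
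$$
 \chi(ta)=\sum_{n\ge1}\chi_n(a)\,t^n .
$$
Throughout, $\lambda$ ranges over $[0,1]$ and $\mu:=1-\lambda$. We use repeatedly the formula
\begin{equation}\label{eq:log}
 \log h=\int_0^1(h-1)(\lambda+\mu h)^{-1}\,d\lambda .
\end{equation}
It holds for formal series with constant term $1$. It also holds in a Banach algebra when all the $\lambda+\mu h$ are invertible, that is, when the spectrum of $h$ avoids $(-\infty,0]$. Its use for the Magnus expansion is due to Mielnik and Pleba\'nski \cite{MP} and was developed analytically in \cite{Lak1}.

\subsection{The closed form}
\label{subsect:closed}

Let $S(s,j)$ be the Stirling numbers of the second kind, and put
$$
 G_s(\lambda):=\frac1{s!}\sum_{j=1}^s j!\,S(s,j)\,(\lambda-1)^{j-1}.
$$
Thus $G_1=1$ and $G_2=\lambda-\frac12$. Write a nonempty word in a totally ordered alphabet as $u=y_1^{s_1}\cdots y_q^{s_q}$ with $y_i\ne y_{i+1}$. Let $\operatorname{asc}u$ be the number of $i$ with $y_i<y_{i+1}$, and $\operatorname{des}u$ the number with $y_i>y_{i+1}$. Set
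\begin{equation}\label{eq:gold}
 \sg(u):=\int_0^1\lambda^{\operatorname{asc}u}(\lambda-1)^{\operatorname{des}u}\,
 G_{s_1}(\lambda)\cdots G_{s_q}(\lambda)\,d\lambda\in\mathbb Q .
\end{equation}
The next lemma is Goldberg's formula \cite{Gol}. We include the proof, since we need it for any number of letters.

\begin{lem}\label{lem:gold}
For letters $x_1<\dots<x_n$ one has $Z(x_1,\dots,x_n)=\sum_u\sg(u)\,u$.
\end{lem}

\begin{proof}
Let $h=e^{x_1}\cdots e^{x_n}$. The integrand of (\ref{eq:log}) is $\sum_{j\ge1}(\lambda-1)^{j-1}(h-1)^j$. The coefficient of $u$ in it is a sum over the ways of cutting $u$ into nondecreasing words. Each cut has weight $\lambda-1$, and each maximal uncut power $y^s$ has weight $1/s!$. A cut is forced at a descent, which gives the factor $\lambda-1$. It is optional at an ascent, which gives $1+(\lambda-1)=\lambda$. The cuts inside $y_i^{s_i}$ sum to $G_{s_i}(\lambda)$, and all these choices are independent.
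\end{proof}

Fix $d,m\ge1$ and the ordered alphabet
$$
 \xi_d<\dots<\xi_1<\alpha_1<\dots<\alpha_m .
$$
We define {\bf nested words} inductively. Each $\alpha_j$ is a nested word. If $n\ge2$, and each $\ell_1,\dots,\ell_n$ is either some $\alpha_j$ or a symbol $P_i\langle w'\rangle$ with $1\le i\le d$ and $w'$ a nested word, then $\ell_1\cdots\ell_n$ is a nested word.

The {\bf degree} of a nested word $w$ is the total number of $\alpha$'s in it. There are finitely many nested words of each degree. The {\bf shape} $\operatorname{sh}w$ is the ordinary word obtained by replacing each outermost symbol $P_i\langle w'\rangle$ by $\xi_i$. The {\bf levels} of $w$ are $w$ itself and the contents of all its pairs of brackets, at any depth. If $w$ has $b(w)$ pairs of brackets, we put
\begin{equation}\label{eq:coef}
 \scc(w):=(-1)^{b(w)}\prod_{v\text{ level of }w}\sg(\operatorname{sh}v).
\end{equation}

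Given elements $a_j$ and linear maps $P_i$ of an associative algebra, let $w(a;P)$ be the value of $w$ under $\alpha_j\mapsto a_j$ and $P_i\langle\cdot\rangle\mapsto P_i(\cdot)$. In a Lie algebra, $w[a;P]$ is defined in the same way, except that each level $\ell_1\cdots\ell_n$ is read as $\frac1n[\ell_1,[\ell_2,\dots[\ell_{n-1},\ell_n]\dots]]$.

\begin{thm}\label{thm:closed}
Let $A$ be a complete filtered associative or Lie algebra. Let $P_1,\dots,P_{d+1}$ be filtration preserving linear maps with sum $\id_A$, and let $a_1,\dots,a_m\in A_1$.
\begin{enumerate}
\item There is a unique $z\in A_1$ such that
\begin{equation}\label{eq:multi}
 e^{a_1}\cdots e^{a_m}=e^{P_1z}\cdots e^{P_{d+1}z}.
\end{equation}
In the associative and in the Lie case, respectively, it is
\begin{equation}\label{eq:closed}
 z=\sum_w\scc(w)\,w(a;P),\qquad z=\sum_w\scc(w)\,w[a;P],
\end{equation}
where $w$ runs over all nested words. For $d=m=1$ this is $\chi(a)$, and $\chi_n(a)$ is the sum over the words of degree $n$.
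\item The associative formula is free of cancellation. More precisely, the elements $w(a;P)$ are linearly independent in a suitable algebra in which the $P_i$ are the projections of a direct sum decomposition.
\end{enumerate}
\end{thm}

\begin{proof}
(1) As in \cite[Lemma 6]{EGM}, we move all factors but the last to the other side. Then (\ref{eq:multi}) is equivalent to
$$
 z=P_1z+\dots+P_dz+Z(-P_dz,\dots,-P_1z,a_1,\dots,a_m).
$$
The terms linear in $z$ alone cancel. By Lemma~\ref{lem:gold} the equation becomes
\begin{equation}\label{eq:fixed}
 z=\sum_{u\notin\{\xi_1,\dots,\xi_d\}}\sg(u)\;u\big|_{\xi_i=-P_iz,\ \alpha_j=a_j}.
\end{equation}
On the right, $z$ occurs only in words of length at least two. So the right-hand side is a contraction of $A_1$ for the filtration metric, and it has a unique fixed point.

Insert the first series of (\ref{eq:closed}) into the right-hand side of (\ref{eq:fixed}). A term of the result is given by a word $u$ together with one nested word for each occurrence of a letter $\xi_i$ in $u$. These data correspond bijectively to the nested words $w$, with $\operatorname{sh}w=u$, and by (\ref{eq:coef}) the coefficient is $\scc(w)$. Hence the series is the fixed point.

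By the Dynkin--Specht--Wever theorem \cite{Reu}, a homogeneous Lie polynomial of degree $n$ is unchanged when each of its words is replaced by $\frac1n$ times its right-nested bracket. Making this replacement in (\ref{eq:fixed}) gives the Lie case by the same argument.

(2) Take the free associative algebra on the letters $\alpha_j$ and $P_i\langle w\rangle$, with $w$ nested, and complete it with respect to the degree. Its monomials are $1$, the nested words, and the one-letter words $P_i\langle w\rangle$. For $i\le d$ define
$$
 P_i(1)=0,\qquad P_i(w)=P_i\langle w\rangle,\qquad P_i(P_j\langle w\rangle)=\delta_{ij}P_j\langle w\rangle .
$$
These maps preserve the degree and satisfy $P_iP_j=\delta_{ij}P_i$. With $a_j=\alpha_j$, each nested word evaluates to itself.
\end{proof}

For example, let $d=m=1$. Then $\sg(\xi\alpha)=\frac12$ and $\sg(\alpha\xi\alpha)=-\frac16$. So $P(P(a)a)a$ has coefficient $\frac14$ in $\chi(a)$, and $aP(a)a$ has coefficient $\frac16$. This agrees with the third order term computed in \cite{EGM}.

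\subsection{The radius of convergence}
\label{subsect:radius}

We treat two cases in parallel. In the first, $A$ is a unital Banach algebra with $\|xy\|\le\|x\|\|y\|$, and a {\bf monomial} is a word. In the second, $A$ is a Banach--Lie algebra with $\|[x,y]\|\le\|x\|\|y\|$, and a monomial is an iterated bracket.

Let $\mathcal F_{j,l}$ be the component of bidegree $(j,l)$ of the free associative, respectively Lie, algebra on $X,Y$. We norm it by the least value of $\sum|c_i|$ over all expressions $\sum c_iu_i$ in monomials $u_i$. This is a norm, since there are finitely many monomials of each bidegree. The $\ell^1$-sum $\mathcal F$ of the $\mathcal F_{j,l}$ is a Banach algebra, respectively a Banach--Lie algebra. These are the universal algebras used in \cite{Lak1,Lak3}. Write
$$
 F(X,Y):=X+Z(-X,Y)=\sum_{j\ge0,\ l\ge1}F_{j,l},\qquad F_{j,l}\in\mathcal F_{j,l},
$$
so that (\ref{eq:fixed}) reads $\chi(a)=F(P\chi(a),a)$. Put
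$$
 M(s,r):=\sum_{j,l}\|F_{j,l}\|\,s^jr^l\in[0,\infty],\qquad s,r\ge0 .
$$
In the associative case, $\|F_{j,l}\|$ is the sum of $|\sg(u)|$ over the words of bidegree $(j,l)$. In the Lie case it is the value of a finite linear program. For $p>0$ define
\begin{equation}\label{eq:rho}
 \rho(p):=\sup\{r\ge0:\ M(pz,r)\le z\text{ for some }0\le z<\infty\}.
\end{equation}
We write $\rho^{\ass}$ and $\rho^{\Lie}$ when the two cases must be told apart.

To estimate these numbers, let $B_j$ be the Bernoulli numbers and put
$$
 f(s):=\sum_{j\ge0}\frac{|B_j|}{j!}s^j=2+\frac s2-\frac s2\cot\frac s2\qquad(0\le s<2\pi),
$$
$$
 \kappa:=\max_{0<s<2\pi}\frac s{f(s)}=0.8865\ldots
$$

\begin{prop}\label{prop:bounds}
For every $s>0$ with $s+s/p<2\pi$,
$$
 \int_s^{s+s/p}\frac{du}{f(u)}\le\rho^{\Lie}(p)\le\frac\kappa p,
 \qquad
 \frac12\rho^{\Lie}(p)\le\rho^{\ass}(p)\le\frac\kappa{2p}.
$$
In particular $0<\rho(p)<\infty$. Moreover $p\rho^{\Lie}(p)\to\kappa$ and $p\rho^{\ass}(p)\to\kappa/2$ as $p\to\infty$.
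\end{prop}

\begin{proof}
We have $F_{j,1}=\frac{B_j}{j!}(\ad X)^jY$. The associative norm of $(\ad X)^jY$ is $2^j$. Its Lie norm is $1$, because every nonzero Lie monomial of bidegree $(j,1)$ equals $\pm(\ad X)^jY$. Hence $M^{\Lie}(s,r)\ge rf(s)$ and $M^{\ass}(s,r)\ge rf(2s)$, which gives both upper bounds.

A Lie monomial of degree $n$ has associative norm at most $2^{n-1}$. So $M^{\ass}(s,r)\le\frac12M^{\Lie}(2s,2r)$, and $\rho^{\ass}\ge\frac12\rho^{\Lie}$.

For the remaining bound we use the classical comparison with a scalar differential equation. The series $y=Z(-X,rY)$ satisfies
$$
 \partial_ry=\frac{\ad y}{1-e^{-\ad y}}(Y),\qquad y|_{r=0}=-X .
$$
Therefore $U(s,r):=s+M^{\Lie}(s,r)$ is dominated coefficientwise by $s+\int_0^rf(U(s,r'))\,dr'$. Let $u'=f(u)$ with $u(0)=s$. By induction on $l$, the part of $U$ of degree at most $l$ in $r$ is bounded by $u(r)$, as long as $u(r)<2\pi$. For $r=\int_s^{s+s/p}du/f(u)$ we have $u(r)=s+s/p$. Thus $M^{\Lie}(pz,r)\le z$ with $z=s/p$.

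The limits follow by choosing $s$ where $s/f(s)$ is maximal.
\end{proof}

The following theorem is the analytic form of (\ref{eq:fact}).

\begin{thm}\label{thm:radius}
Let $p>0$. The following statements hold in the associative case and in the Lie case.
\begin{enumerate}
\item If $\|P\|\le p$ and $\|a\|\le\rho(p)$, then $\chi(a)=\sum_n\chi_n(a)$ converges absolutely and satisfies (\ref{eq:fact}). In the Lie case, (\ref{eq:fact}) holds in every Banach--Lie group with Lie algebra $A$.
\item There is a rank one operator $P$ on $\mathcal F$ with $\|P\|=p$ such that $\sum_n\chi_n(rY)$ diverges for every $r>\rho(p)$. Here $\|rY\|=r$. If $p\ge1$, then $P$ can be chosen idempotent.
\end{enumerate}
\end{thm}

\begin{proof}
Every term of $M$ contains $r$. So there is a unique formal series $\zeta(r)=\sum_{n\ge1}\zeta_nr^n$ with
\begin{equation}\label{eq:zeta}
 \zeta=M(p\zeta,r),
\end{equation}
and its coefficients are nonnegative. If $\zeta(r)<\infty$ for a real $r\ge0$, then (\ref{eq:zeta}) holds numerically. Conversely, suppose that $M(pz,r)\le z<\infty$. The partial sums of $\zeta(r)$ satisfy $\zeta^{\le n}\le M(p\zeta^{\le n-1},r)$, so they are all at most $z$. Hence $\rho(p)$ is the radius of convergence of $\zeta$.

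For $0<r<\rho(p)$, equation (\ref{eq:zeta}) gives $\zeta(r)\ge\|F_{2,1}\|\,p^2r\,\zeta(r)^2$, and $F_{2,1}\ne0$. So $\zeta(r)$ stays bounded as $r$ increases to $\rho(p)$. By monotone convergence, $\zeta(\rho(p))<\infty$.

(1) Compare $\chi(ta)=F(P\chi(ta),ta)$ with (\ref{eq:zeta}). Induction on $n$ gives $\|\chi_n(a)\|\le\zeta_n\|a\|^n$, and absolute convergence follows. The identity (\ref{eq:fact}) holds for $ta$ with $t$ small, where all the Hausdorff series involved converge absolutely. Both sides are analytic on $-1<t<1$ and continuous at $t=1$, so it holds for $a$.

(2) For $l\ge1$ choose, by the Hahn--Banach theorem, a functional of norm at most one on $\mathcal F_{j,l}$ whose value at $F_{j,l}$ is $\|F_{j,l}\|$. On the components with $l=0$ take the zero functional, except that $X\mapsto1/p$ if $p\ge1$. Together these define a functional $\varphi$ on $\mathcal F$ with $\|\varphi\|=\varphi(Y)=1$. Put
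$$
 P(w):=p\,\varphi(w)\,X .
$$
Then $\|P\|=p$, and $P^2=P$ if $p\ge1$.

Let $\eta(t):=\sum_n\varphi(\chi_n(Y))t^n$. Since $P\chi(tY)=p\eta(t)X$, we have
$$
 \chi(tY)=\sum_{j,l}\big(p\eta(t)\big)^jt^l\,F_{j,l}.
$$
Applying $\varphi$ gives $\eta=M(p\eta,t)$, so $\eta=\zeta$. Hence $\|\chi_n(rY)\|\ge\zeta_nr^n$, and this sequence is unbounded for $r>\rho(p)$.
\end{proof}

\rmk The weight zero recursion of \cite{EGM},
$$
 \chi^0(a)=\frac{\ad P\chi^0(a)}{e^{\ad P\chi^0(a)}-1}(a),
$$
makes sense for any linear $P$. It is obtained by keeping only the terms $F_{j,1}$ of $F$. The same proof applies, with $M(s,r)$ replaced by $rf(s)$ in the Lie case and by $rf(2s)$ in the associative case. The sharp radii over all $P$ with $\|P\|\le p$ are then exactly $\kappa/p$ and $\kappa/(2p)$. For $\rho(p)$ itself we do not know an expression in elementary functions.

\subsection{Rota--Baxter operators}
\label{subsect:RB}

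Now let $P$ be a Rota--Baxter operator of weight one on an associative algebra:
$$
 P(x)P(y)+P(xy)=P(xP(y))+P(P(x)y).
$$
The noncommutative Spitzer identity \cite{EGK}, \cite[Proposition 8]{EGM} is the formal equality
\begin{equation}\label{eq:spitzer}
 \exp\big(-P\chi(\log(1+b))\big)=1-P(b)+P(P(b)b)-P(P(P(b)b)b)+\cdots.
\end{equation}
Here the natural variable is $b$, and the Rota--Baxter relation gives a better estimate than Theorem~\ref{thm:radius}.

\begin{thm}\label{thm:RB}
Let $P$ be a Rota--Baxter operator of weight one on a unital Banach algebra, and suppose that $\|Pw\|+\|\tilde Pw\|\le\nu\|w\|$ for all $w$. Write $\chi(\log(1+tb))=\sum_nz_nt^n$. If $\nu\|b\|<1$, then
$$
 \sum_{n\ge1}\|z_n\|\le\frac{\|b\|}{1-\nu\|b\|},
$$
and (\ref{eq:spitzer}) holds with both sides convergent.
\end{thm}

\begin{proof}
For $w*w':=P(w)w'+wP(w')-ww'$ one has $P(w*w')=P(w)P(w')$ and $\tilde P(w*w')=-\tilde P(w)\tilde P(w')$. So the pairs $(-Pw,\tilde Pw)$ form a subalgebra of $A\times A$.

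Let $z=\sum z_nt^n$, $u=e^{-Pz}$ and $v=e^{\tilde Pz}$, so that $u(1+tb)=v$. For $0<\lambda<1$ put
$$
 U=(u-1)(\lambda+\mu u)^{-1},\qquad V=(v-1)(\lambda+\mu v)^{-1},\qquad W=V-U .
$$
The pair $(U,V)$ is a power series in $(-Pz,\tilde Pz)$ without constant term. Hence $U=-PW$ and $V=\tilde PW$. By (\ref{eq:log}), $z=\int_0^1W\,d\lambda$.

We have $1-\mu U=(\lambda+\mu u)^{-1}$ and $1+\lambda U=u(\lambda+\mu u)^{-1}$, and likewise for $V$. So $u(1+tb)=v$ becomes $(1+\lambda U)(1+tb)(1-\mu V)=(1-\mu U)(1+\lambda V)$, that is,
$$
 W=t\,(1+\lambda U)\,b\,(1-\mu V).
$$
Let $\alpha_n,\beta_n,\omega_n$ be the sums of the norms of the coefficients of $U,V,W$ up to order $n$. Put $S_n=\alpha_n+\beta_n$ and $q=\nu\|b\|$. Then $S_0=0$ and
$$
 S_n\le\nu\omega_n\le q\,(1+\lambda\alpha_{n-1})(1+\mu\beta_{n-1}).
$$
If $\alpha,\beta\ge0$ and $S=\alpha+\beta\le1/(\lambda\mu)$, then
$$
 (1+\lambda\alpha)(1+\mu\beta)\le\frac{\lambda\mu}4\Big(\frac1{\lambda\mu}+S\Big)^2\le\frac1{\lambda\mu}.
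$$
By induction, $S_n\le1/(\lambda\mu)$ for all $n$. In this range $\lambda\mu\alpha\beta\le\min(\alpha,\beta)\le\mu\alpha+\lambda\beta$, so that $(1+\lambda\alpha)(1+\mu\beta)\le1+S$. A second induction gives $S_n\le q/(1-q)$, whence $\omega_n\le\|b\|/(1-q)$. Integrating over $\lambda$ proves the bound. The right-hand side of (\ref{eq:spitzer}) converges because $\|P\|\le\nu$.
\end{proof}

One has $\nu=1$ for the projection onto negative powers in the Wiener algebra of series $\sum_{n\in\mathbb Z}w_n\epsilon^n$, with coefficients in any Banach algebra and norm $\sum\|w_n\|$. The range $\|b\|<1$ is then that of the commutative identity. The example $A=\mathbb C$, $P=\id$ shows that it cannot be enlarged. We do not claim that the bound $1/\nu$ is optimal for $\nu>1$.

\section{Factorization of formal exponentials}
\label{sect:BHL}

Let $\frakg=\frakg^-\oplus\frakg^+$ be a vector space decomposition of a Lie algebra, with projections $\pi^\pm$. Barron, Huang and Lepowsky \cite{BHL} proved that $(x,y)\mapsto Z(x,y)$ is a bijection
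$$
 C:\ s\frakg^-[[s,t]]\times t\frakg^+[[s,t]]\longrightarrow s\frakg^-[[s,t]]\oplus t\frakg^+[[s,t]].
$$
They asked for closed forms of $C^{-1}$ (Problem 3.2) and of the universal series $F^\pm(sh^-,th^+;\pi^\pm)$ giving its two components (Problem 3.7). They also deduced that a product $e^{tg^+}e^{sg^-}$, with $g^\pm\in\frakg^\pm[[s,t]]$, can be written uniquely as $e^{s\Psi^-}e^{t\Psi^+}$ with $\Psi^\pm\in\frakg^\pm[[s,t]]$.

\begin{cor}\label{cor:BHL}
With $w$ running over the nested words for $d=m=1$,
$$
 F^\pm(sh^-,th^+;\pi^\pm)=\sum_w\scc(w)\;\pi^\pm\big(w[sh^-+th^+;\pi^-]\big),
$$
and $C^{-1}(sh^-+th^+)=(F^-,F^+)$. With $w$ running over the nested words for $d=1$ and $m=2$,
$$
 s\Psi^-+t\Psi^+=\sum_w\scc(w)\;w[tg^+,sg^-;\pi^-].
$$
\end{cor}

\begin{proof}
Filter $\frakg[[s,t]]$ by the total degree in $s$ and $t$, and take $P_1=\pi^-$, $P_2=\pi^+$. In each case the sum of the two unknowns solves (\ref{eq:multi}), so Theorem~\ref{thm:closed} applies.
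\end{proof}

Taking $d>1$ gives the corresponding formulae for a decomposition of $\frakg$ into any finite number of subspaces.

\section{Conditional expectations}
\label{sect:expect}

In this section $A$ is an {\bf operator algebra}, meaning a closed subalgebra, containing $1$, of the bounded operators on a complex Hilbert space $H$. A {\bf conditional expectation} is a projection $E$ of norm one from $A$ onto a closed subalgebra $N\ni1$ such that
$$
 E(wk)=E(w)k\qquad(w\in A,\ k\in N).
$$
For $C^*$-algebras the last condition is automatic, by Tomiyama's theorem \cite{Tom}. Examples are the block diagonal part of a matrix, the constant term of a loop, and the average over a finite group of isometric automorphisms. Let
$$
 \Omega(A):=\{g\in A:\ \re\langle g\xi,\xi\rangle\ge\delta\|\xi\|^2\text{ for some }\delta>0\text{ and all }\xi\in H\}
$$
be the open set of strictly accretive elements.

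\begin{thm}\label{thm:expect}
Let $E:A\to N$ be a conditional expectation, and let $P=\id_A-E$.
\begin{enumerate}
\item There is a holomorphic map $z:\Omega(A)\to A$ with $z(1)=0$ such that, for all $g\in\Omega(A)$,
$$
 g=\exp\big(Pz(g)\big)\exp\big(Ez(g)\big),\qquad\exp\big(Ez(g)\big)\in\Omega(N).
$$
\item For all $a\in A$ and $n\ge1$,
$$
 \|\chi_n(a)\|\le22\,(n+1)^2\Big(\frac{2\|a\|}\pi\Big)^n .
$$
So $\chi(a)$ converges and satisfies (\ref{eq:fact}) when $\|a\|<\pi/2$. The same holds for $P=E$.
\item The constant $\pi/2$ cannot be increased, even for $2\times2$ matrices.
\end{enumerate}
\end{thm}

For a positive element $g$ of a $C^*$-algebra, the existence of this factorization follows from the decomposition theorem of Porta and Recht \cite{PR}. When $E$ averages the entries of a tuple, the second factor solves the Karcher equation. For pairs it is Drury's geometric mean of accretive operators \cite{Dru,BW}, and a holomorphic continuation of the Karcher mean of positive operators is provided by \cite{Pal1}. The idea of reaching the Karcher equation through fixed points of simpler means comes from Lim and P\'alfia \cite{LP,Pal2}. We apply it to Taylor coefficients, which removes the need for positivity.

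We first describe $\Omega(A)$ by the Cayley transform. For $0\le\tau<1$ put
$$
 K_\tau:=\{(1+v)(1-v)^{-1}:\ v\in A,\ \|v\|\le\tau\},
$$
$$
 c_\tau:=\frac{1+\tau^2}{1-\tau^2},\qquad R_\tau:=\frac{2\tau}{1-\tau^2}.
$$

\begin{lem}\label{lem:balls}
\begin{enumerate}
\item $K_\tau$ is the closed ball $\|g-c_\tau\|\le R_\tau$, and $\Omega(A)=\bigcup_\tau K_\tau$.
\item $K_\tau$ is convex and is stable under inversion and under $E$. The set $K_\tau\cap N$ is stable under inversion.
\item If $g,k\in K_\tau$, then the spectrum of $gk^{-1}$ avoids $(-\infty,0]$, and
\begin{equation}\label{eq:loggk}
 \log(gk^{-1})=\int_0^1(g-k)(\lambda k+\mu g)^{-1}d\lambda,\qquad
 \|\log(gk^{-1})\|\le\frac{4\tau}{(1-\tau)^2}.
\end{equation}
If $g$ and $k$ lie in $N$, so does this logarithm.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On each of the two sets, $g+1$ is invertible in $A$. For $v=(g-1)(g+1)^{-1}$, the bound $\|v\|\le\tau$ says that $\|(g-1)\xi\|\le\tau\|(g+1)\xi\|$ for all $\xi$. After squaring, this is
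$$
 \|g\xi\|^2+\|\xi\|^2\le2c_\tau\re\langle g\xi,\xi\rangle .
$$
Since $c_\tau^2-1=R_\tau^2$, it is equivalent to $\|(g-c_\tau)\xi\|\le R_\tau\|\xi\|$. The displayed inequality holds for some $\tau<1$ exactly when $g$ is strictly accretive.

(2) Inversion corresponds to $v\mapsto-v$. The map $E$ is a contraction fixing $1$. As $R_\tau<c_\tau$, inverses are given by Neumann series, so they stay in $N$.

(3) The element $\lambda k+\mu g$ lies in $K_\tau$, so $\lambda+\mu gk^{-1}$ is invertible and (\ref{eq:log}) applies. The integrand has norm at most $2R_\tau(c_\tau+R_\tau)=4\tau/(1-\tau)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expect}]
(1) For $g\in\Omega(A)$, $k\in\Omega(N)$ and $0\le\vep<1$, put
$$
 V_\vep(g,k):=\int_\vep^1E\big((g-k)(\lambda k+\mu g)^{-1}k\big)\,d\lambda .
$$
By (\ref{eq:loggk}), $V_0(g,k)=E(\log(gk^{-1}))\,k$. We shall solve $V_0(g,k)=0$ for $k$.

The harmonic mean $H_\lambda:=(\lambda g^{-1}+\mu k^{-1})^{-1}=g(\lambda k+\mu g)^{-1}k$ satisfies
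$$
 H_\lambda-k=\lambda\,(g-k)(\lambda k+\mu g)^{-1}k .
$$
Hence, for $0<\vep<1$,
\begin{equation}\label{eq:T}
 T_\vep(g,k):=k+\frac{V_\vep(g,k)}{\log(1/\vep)}
 =\frac1{\log(1/\vep)}\int_\vep^1E(H_\lambda)\,\frac{d\lambda}\lambda .
\end{equation}
The right-hand side is an average with respect to a probability measure. By Lemma~\ref{lem:balls}, it lies in $K_\tau\cap N$ whenever $g\in K_\tau$ and $k\in K_\tau\cap N$.

Let $\vep_j=1/(j+2)$, and define $k^{(0)}=1$ and $k^{(j+1)}=T_{\vep_j}(g,k^{(j)})$. Each $k^{(j)}$ is a holomorphic function of $g\in\Omega(A)$ and maps $K_\tau$ into $K_\tau\cap N$ for every $\tau$. We claim that this sequence converges.

Fix $v$ with $0<\|v\|<1$, and let $g(t)=(1+tv)(1-tv)^{-1}$ for $|t|<1/\|v\|$. Expand
$$
 k^{(j)}(g(t))=1+\sum_{n\ge1}k^{(j)}_nt^n .
$$
For any series $k(t)=1+\sum k_nt^n$ with coefficients in $N$, the series $g-k$ has constant term $0$, and $(\lambda k+\mu g)^{-1}k$ has constant term $1$. So the coefficient of $t^n$ in $V_\vep(g(t),k(t))$ has the form
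$$
 -(1-\vep)k_n+\Phi_n(\vep;k_1,\dots,k_{n-1}),
$$
with $\Phi_n$ continuous on $[0,1)\times N^{n-1}$. Put $\theta_j=(1-\vep_j)/\log(1/\vep_j)$. Then (\ref{eq:T}) gives
$$
 k^{(j+1)}_n=(1-\theta_j)\,k^{(j)}_n+\theta_j\,
 \frac{\Phi_n(\vep_j;k^{(j)}_1,\dots,k^{(j)}_{n-1})}{1-\vep_j}.
$$
Here $0<\theta_j<1$ and $\sum\theta_j=\infty$, so $\prod_j(1-\theta_j)=0$. Consequently, if the last fraction converges as $j\to\infty$, then $k_n^{(j)}$ converges to the same limit. By induction on $n$,
\begin{equation}\label{eq:kn}
 k^{(j)}_n\longrightarrow k_n:=\Phi_n(0;k_1,\dots,k_{n-1}).
\end{equation}
The values $k^{(j)}(g(t))$ lie in $K_{|t|\|v\|}$, so these functions are uniformly bounded on every smaller disc. By Cauchy's estimates and (\ref{eq:kn}), they converge locally uniformly to $k(t)=1+\sum k_nt^n$. Again by (\ref{eq:kn}), all Taylor coefficients of $V_0(g(t),k(t))$ vanish.

Taking $t=1$, we see that $k(g):=\lim_jk^{(j)}(g)$ exists for every $g\in\Omega(A)$ and satisfies $V_0(g,k(g))=0$. It maps $K_\tau$ into $K_\tau\cap N$. It is holomorphic, being a pointwise limit of locally uniformly bounded holomorphic maps.

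Now put $x=\log(gk^{-1})$, $y=\log k$ and $z(g)=x+y$. Then $g=e^xe^y$, $Ex=0$ and $y\in N$. So $Pz=x$ and $Ez=y$, which proves (1). Moreover, (\ref{eq:loggk}) gives
\begin{equation}\label{eq:zbound}
 \|z(g)\|\le\frac{8\tau}{(1-\tau)^2}\qquad(g\in K_\tau).
\end{equation}

(2) By homogeneity we may assume $\|a\|=1$. Let $|t|\le\pi q/2$ with $q<1$. The Cayley transform of $e^{ta}$ is $\tanh(ta/2)$, whose norm is at most $\tan(\pi q/4)\le q$. Hence $e^{ta}\in K_q$, and $z(e^{ta})$ is holomorphic for $|t|<\pi/2$. Its Taylor series solves (\ref{eq:fact}) in $A[[t]]$, so it equals $\chi(ta)$ by uniqueness. Cauchy's estimate and (\ref{eq:zbound}) give
$$
 \|\chi_n(a)\|\le8\,q^{1-n}(1-q)^{-2}(2/\pi)^n .
$$
Choose $q=n/(n+1)$ and note that $q^{1-n}<e$ and $8e<22$. Finally, inverting (\ref{eq:fact}) shows that the recursion attached to $\tilde P$ is $a\mapsto-\chi(-a)$. This settles the case $P=E$.

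(3) Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $\sigma(w)=JwJ^{-1}$ and $E=\frac12(\id+\sigma)$ on the complex $2\times2$ matrices. For $0<\vep<1$ take
\begin{equation}\label{eq:example}
 a=\begin{pmatrix}1&\vep\\-\vep&-1\end{pmatrix},\qquad\omega=\sqrt{1-\vep^2}.
\end{equation}
Then $\|a\|=1+\vep$, $a^2=\omega^2$ and $\sigma a=-a^{\mathsf T}$.

Suppose that $\chi(ta)$ converges on a disc containing $t_0=i\arcsin(\omega)/\omega$ in its interior. Put $x(t)=P\chi(ta)$. Applying $\sigma$ to (\ref{eq:fact}) and eliminating the second factor gives $e^{2x(t)}=e^{ta}e^{ta^{\mathsf T}}$. As $x(t)$ is traceless, $x(t)^2$ is a scalar $\delta(t)$, holomorphic in $t$. Taking half the trace yields
$$
 \cosh\big(2\sqrt{\delta(t)}\big)=1+\frac{2\sinh^2(\omega t)}{\omega^2}.
$$
At $t_0$ the right-hand side has value $-1$ and derivative $4i\vep\ne0$. But the entire function $\delta\mapsto\cosh(2\sqrt\delta)$ has zero derivative wherever its value is $-1$. This is a contradiction.

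So the radius of convergence in $t$ is at most $|t_0|$. Since $|t_0|\,\|a\|\to\pi/2$ as $\vep\to0$, the constant is sharp.
\end{proof}

\rmk The factor $k(g)$ is again strictly accretive, so the theorem can be iterated without loss. Let $A=N_0\supset N_1\supset\dots\supset N_d$, with conditional expectations $E_i:N_{i-1}\to N_i$. Then every $g\in\Omega(A)$ factors holomorphically as $e^{x_1}\cdots e^{x_d}e^y$, with $x_i\in N_{i-1}$, $E_ix_i=0$ and $y\in N_d$. Thus the series (\ref{eq:closed}) for $m=1$ and $P_i=(\id-E_i)E_{i-1}\cdots E_1$ $(i\le d)$, grouped by degree, converges for $\|a\|<\pi/2$, whatever the number of factors.

\section{Generalized polar decomposition}
\label{sect:polar}

Let $\frakg$ be a real or complex Lie algebra of bounded operators on $H$, and let $\sigma$ be an involutive automorphism of $\frakg$. For $P=\frac12(\id-\sigma)$, the factorization (\ref{eq:fact}) is the generalized polar decomposition of Munthe-Kaas, Quispel and Zanna \cite{MQZ}. The classical polar decomposition corresponds to $\sigma a=-a^*$.

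Zanna \cite{Zan} proved convergence of the resulting series for small $a$ by majorant estimates, which are not tied to Hilbert space. For the operator norm we obtain the optimal condition. The exponent of the first factor is $\frac12Z(a,-\sigma a)$, so its convergence already follows from \cite{MN,Cas}. The new point is the exponent of the subgroup factor.

\begin{thm}\label{thm:polar}
If $a\in\frakg$ and $\|a\|+\|\sigma a\|<\pi$, then the series $\sum_nP\chi_n(a)$ and $\sum_n\tilde P\chi_n(a)$ converge absolutely, and their sums satisfy (\ref{eq:fact}). The constant $\pi$ is optimal, already for the classical polar decomposition of real $2\times2$ matrices.
\end{thm}

\begin{proof}
Let $A=B(H)\oplus B(H)$, let $N$ be the diagonal, and let $E$ replace both entries by their average. The Lie algebra morphism $\iota(a)=(a,\sigma a)$ satisfies $\iota P=(\id-E)\iota$. By the Lie form of (\ref{eq:closed}), $\iota\chi_n(a)=\chi_n(\iota a)$. So it suffices to show that $\chi(t\,\iota a)$ converges for $|t|(r+r')<\pi$, where $r=\|a\|$ and $r'=\|\sigma a\|$. By symmetry we may assume $r\ge r'$ and $r>0$.

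We use the following observation from \cite{MN}. The angle between a vector $\xi\neq0$ and $e^b\xi$ is at most $\|b\|$, because the projection of the curve $s\mapsto e^{sb}\xi$ to the unit sphere has speed at most $\|b\|$. So if $\theta=\|b\|+\|b'\|<\pi/2$, then
$$
 \re\langle e^be^{b'}\xi,\xi\rangle\ge e^{-\theta}\cos\theta\,\|\xi\|^2,
$$
and $e^be^{b'}$ is strictly accretive.

Put $s=(r-r')/(2r)$ and $h=(e^{tsa},e^{tsa})\in N$. We have $(1-s)r=r'+sr=(r+r')/2$. Hence, for $|t|(r+r')<\pi$, the elements $h^{-1}$ and
$$
 e^{t\iota a}h^{-1}=\big(e^{t(1-s)a},\ e^{t\sigma a}e^{-tsa}\big)
$$
lie in $\Omega(A)$. Theorem~\ref{thm:expect} gives $e^{t\iota a}h^{-1}=e^xk$, with $Ex=0$ and $k\in\Omega(N)$. By Lemma~\ref{lem:balls}, applied to $k$ and $h^{-1}$, the logarithm $y=\log(kh)$ exists and lies in $N$.

Thus $e^{t\iota a}=e^xe^y$, where $x$ and $y$ are holomorphic on the disc $|t|(r+r')<\pi$ and vanish at $t=0$. By uniqueness, the Taylor series of $x+y$ is $\chi(t\,\iota a)$. This proves convergence and (\ref{eq:fact}).

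For optimality take real multiples of the matrix (\ref{eq:example}). On traceless $2\times2$ matrices, conjugation by $J$ coincides with $w\mapsto-w^{\mathsf T}$, and it preserves the norm.
\end{proof}

\rmk The same embedding works for a finite group $\Gamma$ of automorphisms of $\frakg$ and $\tilde P=|\Gamma|^{-1}\sum_{\sigma\in\Gamma}\sigma$. One takes $A=\bigoplus_{\sigma\in\Gamma}B(H)$ and $\iota(a)=(\sigma a)_{\sigma\in\Gamma}$. Theorem~\ref{thm:expect} then shows that $\chi(a)$ converges whenever $\max_\sigma\|\sigma a\|<\pi/2$, independently of the order of $\Gamma$.

\end{document}
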